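\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\pd}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cAb}{\bar{\mathcal{A}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cDb}{\bar{\mathcal{D}}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Lh}{\hat{L}}
\newcommand{\Bh}{\hat{B}}

\begin{document}

\title[Krall-Laguerre algebras via summation by parts]{Krall-Laguerre commutative algebras via summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2011, Iliev proved a conjecture of Gr\"unbaum, Haine and Horozov on the differential operators diagonalized by the Krall-Laguerre polynomials. Every polynomial whose first difference is divisible by a certain Casorati determinant occurs as an eigenvalue, and for generic parameters nothing else does. We give a short proof of both statements. The first follows from one summation by parts and Cramer's rule, and the second from reducing one difference operator modulo the Casorati determinant. The proof covers the Sobolev-type families as well. For two Darboux steps, it also shows that the genericity condition is necessary for every value of the Laguerre parameter.
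\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

By a 1929 theorem of Bochner \cite{Bo}, orthogonal polynomials which diagonalize a differential operator of order two must be classical. Nine years later, H.~L.~Krall \cite{Kr} asked what happens in higher order. The solutions of his problem include the Krall-Laguerre polynomials $\Lh_n(x)$, whose weight on $[0,\infty)$ is
\begin{equation}\label{1.1}
\frac{x^{\al-k}e^{-x}}{(\al-k)!}+\sum_{j=0}^{k-1}(-1)^ju_j\delta^{(j)}(x),\qquad \al,k\in\Nset,\quad k\leq\al.
\end{equation}
J.~Koekoek and R.~Koekoek \cite{KK} found the differential equation for $k=1$. Gr\"unbaum, Haine and Horozov \cite{GHH} treated all $k$ by means of Darboux transformations. For the classification of all solutions of Krall's problem, see the recent preprint of Castillo and Shapiro \cite{CS}. Families with longer recurrences, and their algebras of operators, are studied by Castillo \cite{C}.

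The differential operators diagonalized by the $\Lh_n$ form a commutative algebra $\cDb$, which is isomorphic to the algebra $\cAb$ of their eigenvalues $h(n)$. The Darboux transformations come with a Casorati determinant $\tau(n)\in\Cset[n]$. Let $\cA$ consist of the polynomials $h$ such that $\tau(n)$ divides $h(n+1)-h(n)$. Confirming a conjecture from \cite{GHH}, Iliev \cite[Theorems 4.1 and 5.3]{I} proved the following.
\begin{itemize}
\item[{[i]}] $\cA\subset\cAb$, and the corresponding operators lie in the algebra generated by $d/dx$ and the Laguerre operator.
\item[{[ii]}] $\cA=\cAb$ if the parameters are generic, meaning that $\tau(n)$ and $\Lh_n(0)$ are relatively prime polynomials of $n$.
\end{itemize}

Iliev's proof of [i] rests on a discrete version of a Wronskian identity of Reach \cite{R}. The sums in that identity are then expanded and their limits are moved, case by case, until each can be recognized as a differential operator \cite[Lemma 4.2, Remark 4.3, Lemma 4.4]{I}. Dur\'an and de la Iglesia \cite[Theorem 3.2]{DI2} obtained a second proof, and a closed formula for the operators, from the $\mathcal D$-operator method of \cite{D}. There the formula is stated first, and the work lies in verifying it \cite[Theorem 3.2 and its proof]{DI1}. For [ii] the only proof we know is Iliev's. It uses the Desnanot-Jacobi identity and an identity between resultants of Casorati determinants, proved by induction on their size \cite[Lemmas 5.4 and 5.5]{I}.

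The purpose of this paper is to prove [i] and [ii] without any of these tools. For [i] we neither guess an operator nor verify an eigenvalue equation. We \emph{define} a linear map by $\Lh_n\mapsto h(n)\Lh_n$ and read off its matrix in the Laguerre basis. Summation by parts expresses this map through the projections $\Pi_m$ onto the span of $\Lh_0,\dots,\Lh_m$, with coefficients $h(m+1)-h(m)$. By Cramer's rule, the only denominator in $\Pi_m$ is $\tau(m)$. The condition $h\in\cA$ says precisely that these denominators cancel, and this makes the map a differential operator. For [ii] we follow Iliev in comparing two consecutive eigenvalue equations at $x=0$. We then note that the difference operator which makes the comparison vanishes modulo $\tau(n)$. One of its coefficients gives at once the coprimality for which the induction on resultants was needed.

Thus the two theorems are Iliev's, and the explicit operator we arrive at is that of Dur\'an and de la Iglesia. Our contribution is the argument. In the orthogonal case $\Pi_m$ is given by the reproducing kernel, and we note that such kernels were used earlier, in a different way, to compute the eigenvalues produced by a single point mass; see Bavinck \cite{Ba}.

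Sections~\ref{se2} and~\ref{se3} fix the notation and recall three classical formulas, which are all that the proofs take from the literature. Statement [i] is proved in Section~\ref{se4} and statement [ii] in Section~\ref{se5}. Section~\ref{se6} contains examples.

\section{Laguerre polynomials}\label{se2}

Fix $\al\in\Nset_0$ and write $\pd=d/dx$. Let
$$L_n(x)=\sum_{j=0}^{n}\binom{n+\al}{n-j}\frac{(-x)^j}{j!},\qquad n\in\Nset_0,$$
be the Laguerre polynomials with parameter $\al$, and put $L_n=0$ for $n<0$. With $B=-x\pd^2-(\al+1-x)\pd$, we have for $n,j\in\Nset_0$
\begin{equation}\label{2.1}
BL_n=nL_n,\qquad \pd L_n=-\sum_{s=0}^{n-1}L_s,\qquad (\pd^jL_n)(0)=(-1)^j\binom{n+\al}{\al+j};
\end{equation}
see \cite[Section 5.1]{Sz}. The last expression is a polynomial in $n$.

Let
$$\fD=\Cset\langle\pd,\,x\pd^2-x\pd\rangle=\Cset\langle\pd,B\rangle.$$
For any polynomials $h(n)$ and $K(n,s)=\sum_{i,j}\kappa_{ij}n^is^j$, the first two formulas in \eqref{2.1} give
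\begin{equation}\label{2.2}
\Big(h(B)+\sum_{i,j}\kappa_{ij}B^j\pd B^i\Big)L_n=h(n)L_n-\sum_{s=0}^{n-1}K(n,s)L_s.
\end{equation}
Hence a linear map of $\Cset[x]$ which acts on the $L_n$ as in the right-hand side of \eqref{2.2} is given by an operator in $\fD$. This use of $\pd$ as a summation operator is also the starting point in \cite{I} and \cite{D}.

\section{Darboux transformations}\label{se3}

Let $k\in\Nset$ and let $\psi_n=[\psi^{(0)}_n,\dots,\psi^{(k-1)}_n]^t$ be a column of polynomials in $n$. Its Casorati determinant is
\begin{equation}\label{3.1}
\tau(n)=\det[\psi_n,\psi_{n-1},\dots,\psi_{n-k+1}].
\end{equation}
As in \cite{I}, we assume throughout that $\psi$ is \emph{admissible}, that is, $\tau(n)\neq0$ for all integers $n\geq-1$. For a sequence $f$ with values in $\Cset$ or $\Cset[x]$, put
\begin{equation}\label{3.2}
(Qf)_n=\det\begin{bmatrix}\psi_n&\psi_{n-1}&\cdots&\psi_{n-k}\\ f_n&f_{n-1}&\cdots&f_{n-k}\end{bmatrix}=\sum_{j=0}^{k}q_j(n)f_{n-j}.
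\end{equation}
The cofactors $q_j(n)$ are polynomials, and
\begin{equation}\label{3.3}
q_0(n)=(-1)^k\tau(n-1),\qquad q_k(n)=\tau(n),\qquad Q\psi^{(i)}=0\quad(0\leq i<k).
\end{equation}
We study the polynomials
\begin{equation}\label{3.4}
\Lh_n=(QL)_n,\qquad n\in\Nset_0.
\end{equation}
Since $q_0(n)\neq0$, the degree of $\Lh_n$ is $n$, so these polynomials form a basis of $\Cset[x]$.

The Krall-Laguerre polynomials correspond to $k\leq\al$ and
\begin{equation}\label{3.5}
\psi^{(j)}_n=\frac{(-1)^j}{j!}\binom{n+\al+j}{\al+j}+\sum_{l=0}^{j}\frac{(-1)^l\be_{j-l}}{(1-\al)_l}\binom{n+l}{l},
\end{equation}
with parameters $\be_0,\dots,\be_{k-1}$. In that case $Q$ performs $k$ Darboux transformations of the Laguerre recurrence, and the $\Lh_n$ are orthogonal for a weight \eqref{1.1}; see \cite{GHH} and \cite[Section 3]{I}. We shall not need these facts. In the next two sections $\psi$ is any admissible column of polynomials, which is the full generality of \cite[Remark 3.1]{I}.

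\section{The commutative algebras $\cA$ and $\cD$}\label{se4}

The set
$$\cA=\{h\in\Cset[n]:\ \tau(n)\text{ divides }h(n+1)-h(n)\}$$
is an algebra, by the product rule for differences.

\begin{Theorem}[Iliev]\label{th4.1}
Each $h\in\cA$ determines a unique operator $\Bh_h\in\fD$ with
\begin{equation}\label{4.1}
\Bh_h\Lh_n=h(n)\Lh_n\qquad\text{for all }n\in\Nset_0.
\end{equation}
The map $h\mapsto\Bh_h$ is an isomorphism of $\cA$ onto a commutative subalgebra $\cD$ of $\fD$.
\end{Theorem}

The proof uses one lemma. For $m\in\Nset_0$, let $\Pi_m$ be the linear map of $\Cset[x]$ which fixes $\Lh_0,\dots,\Lh_m$ and kills $\Lh_n$ for $n>m$. It fixes every polynomial of degree at most $m$. For $0\leq j<k$, let $\tau_j(m;n)$ be the determinant $\tau(m)$ with the column $\psi_{m-j}$ replaced by $\psi_n$. This is a polynomial in $m$ and $n$, and
\begin{equation}\label{4.2}
\tau_j(m;m-i)=\delta_{ij}\,\tau(m)\qquad\text{for }0\leq i,j<k.
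\end{equation}

\begin{Lemma}\label{le4.2}
For $n>m\geq0$ we have
\begin{equation}\label{4.3}
\tau(m)\,\Pi_mL_n=\sum_{j=0}^{k-1}\tau_j(m;n)L_{m-j}.
\end{equation}
\end{Lemma}

\begin{proof}
Fix $m$ and regard the two sides as sequences in $n$. Both solve the recurrence $(Qf)_n=0$ for $n>m$. For the left side this is the relation $\Pi_m\Lh_n=0$. For the right side it holds because each $\tau_j(m;n)$ is a linear combination of the $\psi^{(i)}_n$. At the $k$ initial indices $m-k<n\leq m$ both sides equal $\tau(m)L_n$, by \eqref{4.2}. Since $q_0(n)\neq0$, they agree for all $n>m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4.1}]
Define a linear map $\Bh_h$ of $\Cset[x]$ by \eqref{4.1}. On polynomials of degree at most $n$ we have
\begin{equation}\label{4.4}
\Bh_h=h(n)-\sum_{m=0}^{n-1}\big(h(m+1)-h(m)\big)\Pi_m,
\end{equation}
because on $\Lh_l$, $l\leq n$, the right-hand side telescopes to $h(l)$. Write $h(m+1)-h(m)=g(m)\tau(m)$ and apply \eqref{4.4} to $L_n$. By Lemma~\ref{le4.2},
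$$\Bh_hL_n=h(n)L_n-\sum_{j=0}^{k-1}\sum_{m=0}^{n-1}g(m)\,\tau_j(m;n)\,L_{m-j}.$$
The summand vanishes for $n\leq m<n+j$ by \eqref{4.2}, and for $0\leq m<j$ because $L_{m-j}=0$. So we may let $m$ run from $j$ to $n+j-1$ instead. Setting $m=s+j$, we get
\begin{equation}\label{4.5}
\Bh_hL_n=h(n)L_n-\sum_{s=0}^{n-1}K(n,s)L_s,\qquad K(n,s)=\sum_{j=0}^{k-1}g(s+j)\,\tau_j(s+j;n).
\end{equation}
As $h\in\cA$, the function $g$ is a polynomial, hence so is $K$. By \eqref{2.2}, $\Bh_h\in\fD$.

A differential operator is determined by its action on $\Cset[x]$. Therefore $\Bh_h$ is unique, and \eqref{4.1} shows that $h\mapsto\Bh_h$ is an injective homomorphism of algebras.
\end{proof}

\begin{Remark}\label{re4.3}
Expanding each $\tau_j$ along the column $\psi_n$ gives $K(n,s)=\sum_iM_i(s)\psi^{(i)}_n$ with explicit polynomials $M_i$. Then \eqref{2.2} yields
$$\Bh_h=h(B)+\sum_{i=0}^{k-1}M_i(B)\,\pd\,\psi^{(i)}_B,$$
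where $\psi^{(i)}_B$ is the polynomial $\psi^{(i)}$ evaluated at $B$. This is the formula of \cite[Theorem 3.2]{DI2}.
\end{Remark}

\begin{Remark}\label{re4.4}
The derivation of \eqref{4.5} is valid for every polynomial $h$, with $g$ a rational function which has no poles in $\Nset_0$. Hence $\Bh_h\in\fD$ whenever $K$ is a polynomial, even if $g$ is not. This possibility is also allowed in \cite[Theorem 3.2]{DI1}.
\end{Remark}

\section{The commutative algebras $\cAb$ and $\cDb$}\label{se5}

Let $\cDb$ be the algebra of all differential operators $\Bh=\sum_{j=0}^{N}b_j(x)\pd^j$ such that
\begin{equation}\label{5.1}
\Bh\Lh_n=h(n)\Lh_n\qquad\text{for all }n\in\Nset_0,
\end{equation}
for some function $h:\Nset_0\to\Cset$. Let $\cAb$ be the algebra of these functions $h$. Define polynomials in $n$ by
$$a_n=\binom{n+\al}{\al},\qquad e(n)=(Qa)_n.$$
By \eqref{2.1}, $e(n)=\Lh_n(0)$ for $n\geq k$, so $e(n)$ is $\Lh_n(0)$ viewed as a polynomial in $n$.

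\begin{Definition}\label{de5.1}
An admissible $\psi$ is \emph{generic} if $\tau(n)$ and $e(n)$ have no common complex root.
\end{Definition}

This is the condition of \cite[Definition 5.1]{I}, where it is written as the nonvanishing of a resultant. The name is explained in \cite[Remark 5.2]{I}.

\begin{Theorem}[Iliev]\label{th5.2}
If $\psi$ is generic, then $\cAb=\cA$ and $\cDb=\cD$.
\end{Theorem}

Again one lemma suffices. It concerns the difference operator
\begin{equation}\label{5.2}
(Rf)_n=e(n)(Qf)_{n+1}-e(n+1)(Qf)_n=\sum_{j=-1}^{k}r_j(n)f_{n-j}.
\end{equation}
Its coefficients are polynomials, and by \eqref{3.3} two of them are
\begin{equation}\label{5.3}
r_{-1}(n)=(-1)^ke(n)\tau(n),\qquad r_{k-1}(n)=e(n)\tau(n+1)-e(n+1)q_{k-1}(n).
\end{equation}

\begin{Lemma}\label{le5.3}
If $\psi$ is generic, then $\tau(n)$ divides every $r_j(n)$ and is relatively prime to $e(n+1)$.
\end{Lemma}

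\begin{proof}
Clearly $R$ annihilates $\psi^{(0)},\dots,\psi^{(k-1)}$ and $a$. Since $\tau(n)$ divides $r_{-1}(n)$, this gives
$$\begin{bmatrix}\psi_n&\cdots&\psi_{n-k}\\ a_n&\cdots&a_{n-k}\end{bmatrix}\begin{bmatrix}r_0(n)\\ \vdots\\ r_k(n)\end{bmatrix}\equiv0\pmod{\tau(n)}.$$
The square matrix on the left has determinant $e(n)$, which is invertible modulo $\tau(n)$. Hence $\tau(n)$ divides every $r_j(n)$.

Suppose that $\tau(z)=e(z+1)=0$. Then $r_{k-1}(z)=0$, so $e(z)\tau(z+1)=0$ by \eqref{5.3}. Thus $z$ or $z+1$ is a common root of $\tau$ and $e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th5.2}]
By Theorem~\ref{th4.1}, $\cA\subset\cAb$ and $\cD\subset\cDb$. Conversely, let $\Bh$ and $h$ satisfy \eqref{5.1}. Then $\Bh$ maps $\Cset[x]$ to itself without raising degrees. Applying it to $1,x,x^2,\dots$ in turn shows that each $b_j(x)=\sum_ib_{ji}x^i$ is a polynomial. The eigenvalue $h(n)$ is the coefficient of $x^n$ in $\Bh x^n$, so it is the polynomial $\sum_jb_{jj}\,n(n-1)\cdots(n-j+1)$.

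By \eqref{2.1} there is a polynomial $c_n$ in $n$ which equals $(\Bh L_n)(0)$ for $n\geq0$. Setting $x=0$ in \eqref{5.1} gives $(Qc)_n=h(n)e(n)$ for $n\geq k$, and hence identically in $n$. Therefore
$$(Rc)_n=e(n)\,e(n+1)\,\big(h(n+1)-h(n)\big).$$
By Lemma~\ref{le5.3} and genericity, $\tau(n)$ divides the left-hand side and is relatively prime to $e(n)e(n+1)$. So $h\in\cA$. Finally $\Bh=\Bh_h\in\cD$, since these operators agree on $\Cset[x]$.
\end{proof}

\section{Explicit examples}\label{se6}

\subsection{One Darboux step}\label{ss6.1}
Let $k=1$ in \eqref{3.5}, so that $\tau(n)=\psi^{(0)}_n=\be_0+\binom{n+\al}{\al}$. Then $K(n,s)=g(s)\tau(n)$ and
$$\Bh_h=h(B)+g(B)\,\pd\,\tau(B),$$
in agreement with \cite[Remark 4.5]{I}. Taking $g$ constant gives the operator of \cite{KK}, up to normalization. Here $e(n)=-\be_0\binom{n+\al-1}{\al-1}$, and at each root of $e$ the polynomial $\tau$ takes the value $\be_0=\tau(-1)\neq0$. So every admissible $\be_0$ is generic, and the operators above exhaust $\cDb$.

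\subsection{Two Darboux steps}\label{ss6.2}
Let $k=2$ and $\al\geq2$ in \eqref{3.5}, so that
$$\psi^{(0)}_n=\be_0+\binom{n+\al}{\al},\qquad \psi^{(1)}_n=\be_1+\frac{\be_0(n+1)}{\al-1}-\binom{n+\al+1}{\al+1}.$$
Then $\deg\tau=2\al$, and $\be_0\neq0$ because $\tau(-1)=-\be_0^2/(\al-1)$. Formula \eqref{4.5} becomes
\begin{equation}\label{6.1}
K(n,s)=\det\big[\psi_n,\ g(s)\psi_{s-1}-g(s+1)\psi_{s+1}\big].
\end{equation}
Iliev observed that for $\al=2$ and nongeneric parameters, $\cAb$ is larger than $\cA$. With \eqref{6.1} we can see this for every $\al$.

According to \cite[equation (6.4)]{I}, admissible parameters fail to be generic exactly when
$$\psi^{(0)}_w=0,\qquad\text{where}\quad w=-\frac{\al+1}{2}-\frac{(\al^2-1)\be_1}{2\al\be_0}.$$
Assume this. Then also
$$\psi^{(1)}_w=\be_1+\be_0\Big(\frac{w+1}{\al-1}+\frac{w+\al+1}{\al+1}\Big)=0,$$
so $\psi_w=0$ and $\tau(w)=\tau(w+1)=0$. A direct check gives
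$$-(n+1)\psi_{n+1}+(2n+\al+1)\psi_n-(n+\al)\psi_{n-1}=[0,\psi^{(0)}_n]^t,$$
which at $n=w$ reads
\begin{equation}\label{6.2}
(w+\al)\psi_{w-1}+(w+1)\psi_{w+1}=0.
\end{equation}
Now take
$$g(s)=\frac{w+\al}{s-w}-\frac{w+1}{s-w-1}.$$
Then $g\tau$ is a polynomial of degree $2\al-1$. So $g(s)\tau(s)=h(s+1)-h(s)$ for a polynomial $h$ of degree $2\al$, and $h\notin\cA$. The second column in \eqref{6.1} has at most simple poles, at $s=w-1$, $w$ and $w+1$. Its residues at $w\pm1$ vanish because $\psi_w=0$, and its residue at $w$ vanishes by \eqref{6.2}. Thus $K$ is a polynomial, and $h\in\cAb$ by Remark~\ref{re4.4}. Together with Theorem~\ref{th5.2}, this shows that for two Darboux steps $\cA=\cAb$ if and only if the parameters are generic.

\subsection{Sobolev-type orthogonality}\label{ss6.3}
For $\al\geq k$ and a $k\times k$ matrix $(A_{ij})$, consider the bilinear form
$$\langle F,G\rangle=\int_0^\infty F(x)G(x)x^{\al-k}e^{-x}\,dx+\sum_{i,j=0}^{k-1}A_{ij}F^{(i)}(0)G^{(j)}(0).$$
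By \cite[Theorem 1.1]{DI2}, its left orthogonal polynomials, when they exist, are given up to normalization by \eqref{3.4} for an admissible column of polynomials $\psi$. The case $k=2$ goes back to \cite[Section 6.3]{I}. Theorems~\ref{th4.1} and~\ref{th5.2} apply to these families as they stand.

\end{document}
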